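\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\newcommand{\bv}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Provable Feature Prediction from Partial Images of Two-Dimensional Dzyaloshinskii-Moriya Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks have been found numerically to predict the spin chirality, magnetization, magnetic field and temperature of a chiral magnet from the $z$- or $xy$-components of its spins alone. We prove that such predictions can be made arbitrarily accurate. For any tolerance and any compact range of parameters with positive temperature and Dzyaloshinskii-Moriya (DM) coupling, a single network with $7\times7$ filters recovers all four features, and the DM coupling too, from one $L\times L$ equilibrium image. It fails with probability exponentially small in $L^2$, even at phase coexistence. For the field, temperature and DM coupling we give closed formulas. Their error is $1/L$ up to logarithms, a rate that cannot be improved even with full spin data, and random single-ion anisotropy cancels from them exactly. Behind the chirality prediction is a uniqueness theorem: the statistics of either the $z$- or the $xy$-components determine the entire Gibbs state.
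\end{abstract}
\maketitle

\section{Introduction}

Machine learning (ML) has become a common tool for reading physical information from magnetic images. Its use on chiral magnets has moved from the recognition of phases~\cite{iakovlev} to the estimation of couplings~\cite{kwon,wang,kawaguchi,feng,rodrigues} and of topological charge~\cite{singh,matthies}. Singh and Han~\cite{singh} found that a convolutional network predicts the spin chirality $\chi$, magnetization $m$, field $B$ and temperature $T$ of a Dzyaloshinskii-Moriya (DM) ferromagnet about as well from the $z$- or $xy$-components as from complete spins, even with disorder. Matthies {\it et al.}~\cite{matthies} recovered skyrmion numbers from time-averaged $z$-images, and attributed this to the skyrmions being well separated and of fixed handedness. These findings are numerical. They leave open whether the missing components impose a floor on the error, particularly in mixed phases and in thermally disordered states.

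Rigorous results cover a different part of the problem. With complete spins, the parameters of a Gibbs distribution can be estimated from one configuration without assuming decay of correlations~\cite{besag,chatterjee}. For partial data, Comets and Gidas~\cite{comets} proved that maximum likelihood is consistent irrespective of phase transitions. To use such a result one must know that the visible data identify the parameters, and it supplies neither a rate nor the value of a hidden observable. The finite-size guarantees of Ref.~\onlinecite{moitra} for fields with unobserved sites assume high temperature.

Here we prove that there is no error floor at any positive temperature, and that for $B$, $T$ and the DM coupling the missing components cost at most a logarithmic factor in the rate. To our knowledge these are the first such guarantees for this model. All results are analytical.

\section{The model and the network}

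Unit spins $\bv n_{\bv r}=(\bv u_{\bv r},z_{\bv r})$, with in-plane part $\bv u_{\bv r}$, occupy a periodic square lattice of $N=L^2$ sites, $L\ge9$. The Hamiltonian is that of Ref.~\onlinecite{singh}, with the exchange set to one:
\begin{align}
H={}&\sum_{\bv r}\sum_{\bv e=\hat x,\hat y}\big[-\bv n_{\bv r}\cdot\bv n_{\bv r+\bv e}
+D(\hat z\times\bv e)\cdot(\bv n_{\bv r}\times\bv n_{\bv r+\bv e})\big]\nonumber\\
&-B\sum_{\bv r}z_{\bv r}-\sum_{\bv r}K_{\bv r}(\hat a_{\bv r}\cdot\bv n_{\bv r})^2 .\label{H}
\end{align}
One configuration is drawn with weight $e^{-H/T}$. All densities refer to the normalized uniform measure on the spheres. The unknown parameters
\[
\theta=(j,d,b)=(1,D,B)/T
\]
lie in a fixed compact box $\Theta\subset(0,\infty)^2\times\mathbb R$ with nonempty interior. Apart from anisotropy, a spin enters the weight as $\exp(\bv h_{\bv r}\cdot\bv n_{\bv r})$, where
\begin{equation}
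\bv h_{\bv r}=b\hat z+\sum_{\bv e}\big[j\bv n_{\bv r+\bv e}+d\,z_{\bv r+\bv e}\bv e-d(\bv e\cdot\bv u_{\bv r+\bv e})\hat z\big]\label{h}
\end{equation}
and $\bv e$ now runs over $\pm\hat x,\pm\hat y$.

The strengths $|K_{\bv r}|\le K_{\max}$ and unit axes $\hat a_{\bv r}$ are arbitrary and unknown. Fix a finite set $\mathcal K$ of strengths. We call a site {\it regular} if its anisotropy energy is $-Kz^2$ with $K\in\mathcal K$, and write $q$ for the fraction of other sites. With $\mathcal K=\{0,1\}$, both the clean model and the easy-axis disorder $H_1$ of Ref.~\onlinecite{singh} have $q=0$, at any impurity concentration. For their random-axis disorder $H_2$, $q$ is the concentration. Positive constants $C,c$ may change from line to line. In error bounds they may depend on $\Theta$, $\mathcal K$ and $K_{\max}$, but never on $L$, $\theta$ or the disorder realization.

There are two input types. For $z$ input, the $z_{\bv r}$ are {\it visible} and the azimuths $\phi_{\bv r}$ are {\it hidden}. For $xy$ input, the $\bv u_{\bv r}$ are visible and the signs of $z_{\bv r}$ are hidden. A bar denotes the uniform average over all hidden variables.

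A {\it star} is a site together with its four neighbors. For a local function $f$, let $[f]$ be the average of its $N$ translates in the given configuration. Both
\begin{equation}
m=[z_{\bv 0}],\qquad \chi=[\chi_{\bv 0,\hat x,\hat y}+\chi_{\bv 0,-\hat x,-\hat y}]
\end{equation}
are averages of bounded functions on a star. Here $\chi_{123}$ may be the solid angle of three spins~\cite{berg} or half their triple product.

Our network has one convolutional layer with $7\times7$ filters, global average pooling, one hidden dense layer and a linear output. The activation is the leaky ReLU. The same weights can be applied at every $L$.

Two of our assumptions cannot simply be dropped. Reflecting all $n^y$ preserves a $z$-image and reverses $\chi$, so no formula can work for every configuration, and some statistical hypothesis such as equilibrium is needed. Reflecting all $z$ preserves an $xy$-image and reverses $\chi,m,B,D$, so the sign of $D$ must be known.

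\section{Feature prediction with guarantees}

Our main result concerns the chirality and magnetization of the very configuration that was imaged. At phase coexistence these need not be close to their ensemble averages.

\begin{theorem}\label{main}
For either input type and every $\epsilon>0$ there are a network and constants $C_\epsilon,c_\epsilon>0$ with the following property. For all $L\ge9$, all $\theta\in\Theta$ and every disorder realization, with probability at least $1-C_\epsilon e^{-c_\epsilon L^2}$, the network returns $B,T,D$ to within $\epsilon$, and $\chi,m$ to within $\epsilon+C_\epsilon q$. One may replace $\chi$ by $[f]$ for any given bounded measurable function $f$ on a star.
\end{theorem}

Since $D$ is an output, one network serves all spiral periods allowed by $\Theta$. The fitted rescaling exponents of Ref.~\onlinecite{singh} are not needed. For the parameters we can also identify the rate.

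\begin{theorem}\label{rate}
For either input type, the estimates of $B,T,D$ constructed below have root-mean-square error at most $C(\ln L)^{10}/L$, for all $\theta\in\Theta$ and every disorder realization. Conversely, any estimate of any one of $B,T,D$ has root-mean-square error at least $c/L$ somewhere in $\Theta$, even with full $xyz$ input and no disorder.
\end{theorem}

The estimates compare the frequencies of local patterns, an idea used for fully observed discrete fields in Ref.~\onlinecite{derin}. We choose patterns for which the hidden variables and the anisotropy both drop out.

Let $\Lambda$ consist of the sites $0=(0,0)$ and $1=(1,0)$ and their six outer neighbors. Let $p$ be the density of these eight spins conditioned on all others. Let $M$ be any mixture of visible densities $\bar p$ that share $\theta$, but may have different exteriors and anisotropies.

Consider $z$ input first. Put the outer spins at $\hat z$ and set $\bv n_1=\sigma\hat z$, with $\sigma=\pm1$. By Eq.~(\ref{h}),
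\begin{align*}
p&=A\,e^{\sigma(b+3j)}\,w(\bv n_0)\,e^{\bv h\cdot\bv n_0},\\
\bv h&=\big(d(\sigma-1),\,0,\,b+3j+j\sigma\big).
\end{align*}
Here $w$ is the anisotropy factor of site 0. Since anisotropy is even in each spin, $w(-\bv n)=w(\bv n)$ and $A$ does not depend on $\sigma$.

Let $M_{\tau\sigma}$ be the value of $M$ at $\bv n_0=\tau\hat z$, $\tau=\pm1$, and let $M'_{\tau\sigma}$ be the value there of its spherical Laplacian $\Delta$ in $\bv n_0$. Azimuthal averaging changes neither quantity at a pole. With angular brackets for the mixture average,
\[
M_{\tau\sigma}=\langle Aw(\hat z)\rangle E_{\tau\sigma},\qquad
E_{\tau\sigma}=e^{(b+3j)(\tau+\sigma)+j\tau\sigma}.
\]
From $\Delta e^{\bv h\cdot\bv n}=(|\bv h|^2-(\bv h\cdot\bv n)^2-2\bv h\cdot\bv n)e^{\bv h\cdot\bv n}$ we also get
\[
\frac{M'_{\tau\sigma}}{E_{\tau\sigma}}=\big\langle A\{(|\bv h_\perp|^2-2\tau h_z)w+2\bv h_\perp\!\cdot\!\nabla w+\Delta w\}\big\rangle ,
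\]
evaluated at $\tau\hat z$, where $\bv h_\perp$ is the in-plane part of $\bv h$. The gradient $\nabla w$ is odd, so summing over $\tau$ removes the terms in $h_z$ and $\nabla w$. Subtracting $\sigma=+1$ from $\sigma=-1$ then removes $\Delta w$ and leaves $8d^2\langle Aw(\hat z)\rangle$. Hence
\begin{align}
j&=\frac14\ln\frac{M_{++}M_{--}}{M_{+-}M_{-+}},\qquad
b=\frac14\ln\frac{M_{++}}{M_{--}}-3j,\nonumber\\
d^2&=-\frac18\sum_{\tau,\sigma}\sigma\,\frac{M'_{\tau\sigma}}{M_{\tau\sigma}} .\label{zid}
\end{align}

For $xy$ input, let $M_\pm$ be the value of $M$ when $\bv n_0=\pm\hat y$ and the other seven spins equal $\hat y$. Equation~(\ref{h}) gives $M_+/M_-=e^{8j}$. Next take $\bv u_0=0$, $\bv n_{(-1,0)}=\tau\hat x$ and $\bv n_1=\sigma\hat x$, with the other five spins at $\hat y$. The three outer bonds of site 1 have zero energy. Averaging over $z_0=\pm1$ therefore gives a value $\tilde M_{\tau\sigma}=A_\tau\cosh(b+d\tau-d\sigma)$, with $A_\tau$ independent of $\sigma$. The ratios
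\[
R_\tau=\frac{\tilde M_{\tau,-\tau}}{\tilde M_{\tau\tau}}=\frac{\cosh(b+2\tau d)}{\cosh b}
\]
then yield
\begin{align}
j&=\frac18\ln\frac{M_+}{M_-},\qquad \cosh2d=\frac{R_++R_-}{2},\nonumber\\
\tanh b&=\frac{R_+-R_-}{2\sinh 2d}.\label{xyid}
\end{align}

It remains to measure these quantities. With $P_l$ the Legendre polynomials, set $G_k=\sum_{l=0}^k(2l+1)P_l$. We estimate the value of $M$ at a pattern $(\bv s_i)_{i\in\Lambda}$ by
\begin{equation}
\hat M=\Big[\,\prod_{i\in\Lambda}\overline{G_k(\bv s_i\cdot\bv n_i)}\,\Big],\label{Mhat}
\end{equation}
which involves visible variables only. For $M'$, the $l$th term of the factor at site 0 is multiplied by $-l(l+1)$. Inserting the results in Eq.~(\ref{zid}) or (\ref{xyid}), with $k=\lceil\ln L\rceil$, gives the estimate $\hat\theta$ and hence $(B,T,D)=(b,1,d)/j$. The Appendix specifies how out-of-range values are treated and bounds the error.

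\section{Why is a partial image enough?}

Knowing $\theta$ does not settle the chirality, because several phases may share one $\theta$. We must show that no two of them look alike in the visible components.

Let $W=\{-3,\dots,3\}^2$ be a window of regular sites. Its {\it environment} $x$ consists of the spins adjacent to $W$ and the strengths $K_{\bv r}\in\mathcal K$ in $W$. Environments form a compact space $\mathcal X$. Let $p_x$ be the conditional density of the spins in $W$.

\begin{theorem}\label{unique}
Fix $j,d>0$, $b$ and either input type. Let $\rho=\int p_x\,\nu(dx)$, where $\nu$ is a finite signed measure on $\mathcal X$. If $\bar\rho=0$, then the marginal of $\rho$ on the complete spins of the central star is zero.
\end{theorem}

The proof uses each spin as a probe of its local field, and spreads the information from site to site. The spreading resembles the graph infection, or zero forcing, used in quantum control and Hamiltonian identification~\cite{burgarth}. Those arguments start from a fully accessible set of sites and gain one neighbor at a time. Here no site is fully visible, and the DM term is what lets us both start the process and gain two neighbors at once.

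\subsection{What one spin can detect}

The following lemma adapts a standard uniqueness argument for inverse source problems~\cite{colton,sylvester}.

\begin{lemma}\label{source}
Let $\mu$ be a finite signed measure on a compact set $S\subset\mathbb R^3$, with $\int e^{\bv n\cdot\bv h}\mu(d\bv h)=0$ for every unit vector $\bv n$. Then $\mu=0$ if $S$ is finite, or if both of the following hold:

(i) every ball of radius $t$ has $|\mu|$-measure at most $Ct^{3/2}$;

(ii) $S$ lies in the closure of the unbounded component $\Omega$ of $\mathbb R^3\setminus S$.
\end{lemma}

{\it Proof.} Consider the screened potential
\[
U(\bv y)=\int\frac{e^{-|\bv y-\bv h|}}{|\bv y-\bv h|}\,\mu(d\bv h),\qquad(1-\nabla^2)U=4\pi\mu .
\]
In terms of modified spherical Bessel functions,
\begin{align*}
e^{\bv n\cdot\bv h}&=\sum_l(2l+1)\,i_l(|\bv h|)P_l(\bv n\cdot\hat h),\\
\frac{e^{-|\bv y-\bv h|}}{|\bv y-\bv h|}&=\sum_l(2l+1)\,i_l(|\bv h|)k_l(|\bv y|)P_l\Big(\frac{\bv y\cdot\hat h}{|\bv y|}\Big),
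\end{align*}
the latter for $|\bv y|>|\bv h|$. By hypothesis and orthogonality on the sphere, each term of the first series integrates to zero against $\mu$. So $U$ vanishes far from $S$, and by analyticity throughout $\Omega$.

If $S$ is finite, an atom of nonzero mass would make $U$ unbounded on $\Omega$, so $\mu=0$. In the other case, (i) implies that the part of the integral with $|\bv y-\bv h|<t$ is $O(t^{1/2})$ uniformly in $\bv y$. Thus $U$ is continuous, and by (ii) it vanishes on $S$. On each bounded component of $\mathbb R^3\setminus S$ it solves $\nabla^2U=U$ with zero boundary values, and so vanishes by the maximum principle. Hence $U=0$ and $\mu=0$. $\square$

\subsection{Separating the disorder}

We begin the proof of Theorem~\ref{unique} by writing
\begin{equation}
\rho=\sum_{K\in\mathcal K^W}\exp\Big(j\sum_{\bv r\in W}K_{\bv r}z_{\bv r}^2\Big)\rho_K ,\label{split}
\end{equation}
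where each $\rho_K$ is a signed mixture of clean Boltzmann weights. The prefactors are visible for both input types. We claim that $\bar\rho=0$ forces every $\bar\rho_K=0$.

Fix the visible variables at all sites but $\bv r$. Put $z_{\bv r}=t$ for $z$ input. For $xy$ input put $\bv u_{\bv r}=t\hat\omega$, with $\hat\omega$ any in-plane unit vector. Grouping terms by $K_{\bv r}$ gives
\[
\sum_{\kappa\in\mathcal K}e^{\pm j\kappa t^2}Q_\kappa(t)=0,\qquad -1\le t\le1,
\]
with the upper sign for $z$ input. Each $Q_\kappa$ is a superposition, over a bounded set of fields, of
\[
e^{h_zt}I_0\big(|\bv h_\perp|\sqrt{1-t^2}\big)\quad\text{or}\quad
e^{t\bv h\cdot\hat\omega}\cosh\big(h_z\sqrt{1-t^2}\big).
\]
These are entire functions of exponential type, so the identity holds for all $t$.

Suppose some $Q_\kappa\neq0$, and take the one with the largest $\pm\kappa$. The identity bounds it by $Ce^{-ct^2}$ on the real axis, so its Fourier transform is entire. By the Paley-Wiener theorem the transform also has compact support. It must then vanish, a contradiction. Repeating the argument site by site proves the claim.

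Now fix $K$. It suffices to show that $\rho_K$ vanishes identically once the hidden variables {\it outside} the central star are averaged. Theorem~\ref{unique} then follows by inserting this in Eq.~(\ref{split}) and integrating.

\subsection{Resolving the hidden variables}

Label every site of $W$ as {\it resolved}, {\it unresolved}, or {\it pinned} at a specified pole $\pm\hat z$. Call a labeling {\it valid} if $\rho_K$ vanishes identically after the pinned spins are set to their poles and the hidden variables of the unresolved sites are averaged. Since $\bar\rho_K=0$, the labeling with all sites unresolved is valid. For $z$ input we may also start with any pins, because a pole has no azimuth. We seek a valid labeling with no pins in which the central star is resolved.

A {\it probe} is a site $\bv r$ whose four neighbors lie in $W$. For a probe,
\begin{equation}
\rho_K=e^{\bv h_{\bv r}\cdot\bv n_{\bv r}}\,g,\label{factor}
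\end{equation}
where $g$ is continuous and independent of $\bv n_{\bv r}$. This form survives averaging over hidden variables outside the star of $\bv r$. In each step below we perform those averages at the unresolved sites, and fix all visible variables and resolved spins away from $\bv r$. Then $g$ depends only on the hidden variables of the unresolved neighbors. Showing $g=0$ resolves these neighbors and $\bv r$. By continuity, it is enough to do so for a dense set of the fixed variables.

For $xy$ input one step suffices. We have
\[
\bv h_\perp=j\sum_{\bv e}\bv u_{\bv r+\bv e}
+d\,(z_{\bv r+\hat x}-z_{\bv r-\hat x},\;z_{\bv r+\hat y}-z_{\bv r-\hat y}).
\]
When the four $|z_{\bv r+\bv e}|$ are nonzero and distinct, different choices of their signs give different $\bv h_\perp$. Averaging over the sign of $z_{\bv r}$ amounts to averaging over $h_z\to\pm h_z$, which keeps these choices apart. The finite case of Lemma~\ref{source} gives $g=0$. Thus any probe resolves its whole star, and Theorem~\ref{unique} is proved for this input.

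For $z$ input we use three rules, each of which preserves validity.

{\it Rule 1. Let an unresolved probe have exactly one unresolved neighbor. Suppose that one of the other three is resolved, or that the two facing each other are pinned at opposite poles. Then the probe and its unresolved neighbor can be resolved.}

Let the unresolved neighbor be $\bv r+\bv e$, with spin $(\bv u,z)$ and azimuth $\phi$. By Eq.~(\ref{h}), $\bv h_\perp=j\bv u+\bv v$ with $\bv v$ independent of $\phi$. So
\begin{equation}
h_z=\text{const}-d\,\bv e\cdot\bv u,\qquad
|\bv h_\perp|^2=\text{const}+2j\,\bv v\cdot\bv u .\label{ellipse}
\end{equation}
For $\bv t=\hat z\times\bv e$ we have
\[
\bv v\cdot\bv t=j\sum_{\bv e'\ne\bv e}\bv u_{\bv r+\bv e'}\cdot\bv t+d\,(z_{\bv r+\bv t}-z_{\bv r-\bv t}),
\]
which is nonzero on a dense set under either hypothesis. We may also assume $\bv u\ne0$ and $j|\bv u|\ne|\bv v|$, since $j^2|\bv u|^2-|\bv v|^2$ is a quadratic in $z$ with leading coefficient $-(j^2+d^2)$.

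Then Eq.~(\ref{ellipse}) traces a nondegenerate ellipse on which $|\bv h_\perp|>0$. Consequently $(|\bv h_\perp|,h_z)$ traces a smooth simple closed curve in the open half-plane. Averaging over the azimuth of the probe is the same as rotating $\bv h$ about $\hat z$ by a uniform angle $\psi$. Validity therefore reads
\[
\int d\phi\,d\psi\;g(\phi)\,e^{\bv n\cdot\mathcal R_\psi\bv h(\phi)}=0\quad\text{for all unit }\bv n .
\]
The map $(\phi,\psi)\mapsto\mathcal R_\psi\bv h(\phi)$ is a smooth embedding onto a torus of revolution. Conditions (i) and (ii) hold for such a surface with a bounded density. Lemma~\ref{source} gives $g=0$.

{\it Rule 2. If a resolved probe has exactly two unresolved neighbors, both can be resolved.}

The in-plane part of the neighbor $\bv r+\bv e$ contributes $j\bv u-d(\bv e\cdot\bv u)\hat z$ to the field. We may assume $\bv u\neq0$. As the azimuth turns, this vector traces a centered ellipse in the plane normal to $d\bv e+j\hat z$. Because $j,d>0$, different neighbors give different planes.

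Let $\bv p_3$ span the intersection of the two planes. After shifting the two azimuths,
\[
\bv h=\text{const}+X\bv p_1+Y\bv p_2+Z\bv p_3
\]
for a basis $\bv p_1,\bv p_2,\bv p_3$, where
\[
X=\cos\phi_1,\quad Y=\cos\phi_2,\quad Z=a_1\sin\phi_1+a_2\sin\phi_2
\]
and $a_1,a_2>0$. Let $S$ be this self-intersecting surface, and $\mu$ the image of $g\,d\phi_1d\phi_2$. Validity says that $\int e^{\bv n\cdot\bv h}d\mu=0$ for all unit $\bv n$. Conditions (i) and (ii) are invariant under affine maps, so we check them in the coordinates $X,Y,Z$.

A ball of radius $t$ confines $\phi_2$, through $Y$, to a set of measure $O(t^{1/2})$. For each $\phi_2$, the point $(X,Z)$ runs over a translate of a fixed ellipse, so $\phi_1$ is confined to a set of measure $O(t)$. This proves (i).

For (ii), put $\alpha=a_1\sqrt{1-X^2}$ and $\beta=a_2\sqrt{1-Y^2}$. The surface lies over the square $|X|,|Y|\le1$ and consists of the sheets
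\[
|Z|=\alpha+\beta,\qquad |Z|=|\alpha-\beta| .
\]
Points with $|Z|>\alpha+\beta$ clearly belong to $\Omega$. So do points with $|Z|<|\alpha-\beta|$. Indeed, if $\alpha>\beta$, increasing $|Y|$ at fixed $X,Z$ only widens the gap $\alpha-\beta$, and the point leaves the square without meeting $S$. If $\beta>\alpha$, increase $|X|$ instead. The set $\alpha=\beta$ is nowhere dense in the square, so every point of $S$ is a limit of points of these two kinds. This proves (ii).

Lemma~\ref{source} gives $\mu=0$. Wherever $\alpha,\beta$ are positive and unequal, $(X,Y,Z)$ determines both angles. This excludes only a null set of angles, so $g=0$.

{\it Rule 3. A pinned probe with no unresolved neighbor can be resolved.}

Here $g$ in Eq.~(\ref{factor}) is a number. The product vanishes when $\bv n_{\bv r}$ is at its pole, so $g=0$.

Now pin $(0,-1)$ at $-\hat z$, and pin $(-1,0)$, $(0,1)$ and $(1,1)$ at $+\hat z$. Table~\ref{steps} lists a sequence of moves that surrounds the pins with resolved sites and then releases them. Every probe lies in $\{-2,\dots,2\}^2$. At the end no pins remain and the central $3\times3$ block is resolved. This completes the proof of Theorem~\ref{unique}. $\square$

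\begin{table}[tb]
\caption{Resolving the azimuths in the $7\times7$ window.}\label{steps}
\begin{ruledtabular}
\begin{tabular}{cccl}
Step & Rule & Probe & Sites resolved\\ \hline
1 & 1 & $(0,0)$ & $(0,0),\ (1,0)$\\
2 & 2 & $(1,0)$ & $(2,0),\ (1,-1)$\\
3 & 2 & $(1,-1)$ & $(2,-1),\ (1,-2)$\\
4 & 2 & $(2,-1)$ & $(3,-1),\ (2,-2)$\\
5 & 2 & $(2,0)$ & $(3,0),\ (2,1)$\\
6 & 2 & $(1,-2)$ & $(1,-3),\ (0,-2)$\\
7 & 2 & $(0,-2)$ & $(0,-3),\ (-1,-2)$\\
8 & 1 & $(-1,-1)$ & $(-1,-1),\ (-2,-1)$\\
9 & 2 & $(-1,-2)$ & $(-1,-3),\ (-2,-2)$\\
10 & 2 & $(-2,-1)$ & $(-3,-1),\ (-2,0)$\\
11 & 2 & $(-2,0)$ & $(-3,0),\ (-2,1)$\\
12 & 1 & $(-1,1)$ & $(-1,1),\ (-1,2)$\\
13 & 2 & $(-2,1)$ & $(-3,1),\ (-2,2)$\\
14 & 2 & $(-1,2)$ & $(-1,3),\ (0,2)$\\
15 & 2 & $(0,2)$ & $(0,3),\ (1,2)$\\
16 & 3 & each pin & the four pinned sites
\end{tabular}
\end{ruledtabular}
\end{table}

The DM term is essential. At $D=0$, boundary spins all along $\hat x$ or all along $-\hat x$ give the same $z$-statistics but opposite in-plane magnetizations.

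\subsection{From uniqueness to filters}

The same argument identifies whole states. {\it If two infinite-volume Gibbs states of the clean model, each with $D,T>0$, have the same $z$-statistics or the same $xy$-statistics, then they have the same $(B,T,D)$ and are identical.} Translation invariance is not required.

To see this, note that Eq.~(\ref{zid}) or (\ref{xyid}) makes the parameters equal. On any square, the difference of the two states is then a signed mixture with $\bar\rho=0$. For $xy$ input, every interior star can be resolved in turn. For $z$ input, Table~\ref{steps} gives a resolved $3\times3$ block without pins. Rule 2 now also covers a single unresolved neighbor, since averaging turns a resolved neighbor back into an unresolved one. Each site on a side of a resolved rectangle has at most two unresolved neighbors, so the rectangle grows row by row. In a large enough square it covers any given finite set, on which the two states must therefore agree.

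For the network we need the dual form of Theorem~\ref{unique}.

\begin{lemma}\label{filter}
Fix $\theta$, $\delta>0$ and a bounded measurable function $f$ on the central star. There is a continuous function $F$ of the visible variables in $W$ such that
\begin{equation}
\Big|\int(F-f)\,p_x\Big|\le\delta\quad\text{for all }x\in\mathcal X .\label{bias}
\end{equation}
\end{lemma}

{\it Proof.} The functions $x\mapsto\int Fp_x$ form a subspace of $C(\mathcal X)$. Suppose that the continuous function $x\mapsto\int fp_x$ lies outside its closure. The Hahn-Banach and Riesz theorems give a finite signed measure $\nu$ whose mixture $\rho$ has $\int F\rho=0$ for all $F$, but $\int f\rho\ne0$. The first condition means $\bar\rho=0$, so the second contradicts Theorem~\ref{unique}. $\square$

This shows what a filter can do with a partial image. It cannot compute the local chirality. It can compute a visible quantity with almost the same thermal average in {\it every} environment. What remains is local thermal noise, which averages out however long the correlations in the sample are. The Appendix makes this step quantitative and completes the proof of Theorem~\ref{main}.

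\section{Conclusion}

We have shown that one partial image of a large DM ferromagnet in equilibrium determines its chirality, magnetization, field, temperature and DM coupling to any accuracy. A fixed $7\times7$ receptive field suffices, whatever the phase or the spiral period. The parameters follow from closed formulas at a nearly optimal rate, under both kinds of disorder considered in Ref.~\onlinecite{singh}.

The results have limits. Theorem~\ref{main} asserts that suitable weights exist. It does not bound their number or show that gradient descent finds them, and we have no explicit dependence of its constants on $\epsilon$. Some patterns in Eq.~(\ref{Mhat}) become rare at low temperature, so we claim no numerical advantage over trained networks on small images. For random-axis disorder, the guarantee on hidden observables is useful only at low concentration. A rate for $\chi$, and extensions to blurred images and dipolar forces, remain open.

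\appendix
\section{Error analysis}

{\it Fluctuations.} Let $G$ be a bounded function of the spins in $V$, where $V$ is $\Lambda$ or $W$. Let $Y_{\bv r}$ be its translate to $\bv r+V$, minus the conditional mean of that translate given all spins outside $\bv r+V$. Put $Y=N^{-1}\sum_{\bv r}Y_{\bv r}$. We claim that
\begin{align}
\Pr(|Y|>t)&\le2\exp\Big(-\frac{Nt^2}{450\|G\|_\infty^2}\Big),\label{tail}\\
\mathbb E\,Y^2&\le C\|G\|_2^2/N.\label{var}
\end{align}

The argument combines Besag's coding sets~\cite{besag} with the coloring method for dependent sums~\cite{janson}. Each site has at most $15^2-1$ others within sup-distance 7. So 225 colors suffice to make patches of equal color disjoint and nonadjacent. Let $S_a$ be the sum of $Y_{\bv r}$ over the $N_a$ sites of color $a$. Given the spins outside those patches, its terms are independent and centered, each with a range of length at most $2\|G\|_\infty$. H\"older's inequality and Hoeffding's lemma give
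\[
\mathbb E\,e^{\lambda NY}\le\prod_a\big(\mathbb E\,e^{225\lambda S_a}\big)^{1/225}
\le e^{225\lambda^2N\|G\|_\infty^2/2}.
\]
Markov's inequality, optimized in $\lambda$, yields Eq.~(\ref{tail}). The conditional densities are uniformly bounded, so $\mathbb E S_a^2\le CN_a\|G\|_2^2$. Together with $(\sum_aS_a)^2\le225\sum_aS_a^2$, this gives Eq.~(\ref{var}).

{\it Upper bound in Theorem~\ref{rate}.} Let $p_{\bv r}$ be the conditional density on $\bv r+\Lambda$ given the actual spins outside, and take $M=N^{-1}\sum_{\bv r}\bar p_{\bv r}$. This mixture is random, but it always satisfies Eq.~(\ref{zid}) or (\ref{xyid}) with the true $\theta$. Collect the values needed there in a vector $\bv M$, and their estimates (\ref{Mhat}) in $\hat{\bv M}$.

The density entries of $\bv M$ lie in $[c,C]$, and the Laplacian entries in $[-C,C]$. The vectors that obey these bounds and the identities for some $\theta\in\Theta$ form a compact set. The formulas for $\theta$ are smooth near this set, because $d$ is bounded away from zero and $b$ is bounded. We multiply them by a smooth cutoff equal to one near the set, and project the result onto $\Theta$. This defines a globally Lipschitz map $\Psi$ with $\Psi(\bv M)=\theta$. The estimate $\hat\theta=\Psi(\hat{\bv M})$ obeys
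\begin{equation}
|\hat\theta-\theta|\le C|\hat{\bv M}-\bv M| .\label{lip}
\end{equation}

The kernel $G_k(\bv s\cdot\bv n)$ reproduces the value at $\bv s$ of any polynomial of degree at most $k$, and has $L^2$ norm $k+1$. Its modified version reproduces the Laplacian and has norm at most $(k+1)^3$. Averaging over hidden variables is an orthogonal projection that does not raise the degree of a polynomial. Each product $G$ in Eq.~(\ref{Mhat}) therefore has $\|G\|_2\le(k+1)^{10}$. Moreover, $\int Gp$ is exactly the required value of $\bar p$ or $\Delta\bar p$ whenever $p$ is a polynomial of degree at most $k$.

Each $p_{\bv r}$ is the exponential of a quadratic polynomial with uniformly bounded coefficients. Truncate the exponential series at order $\lfloor k/2\rfloor$. The remainder and its Laplacian are at most $C^k/\lfloor k/2\rfloor!$. Hence each entry of $\hat{\bv M}-\bv M$ is a fluctuation $Y$ plus a term bounded by
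\begin{equation}
\eta_k=(k+1)^{10}\,C^k/\lfloor k/2\rfloor! .\label{eta}
\end{equation}
Since $\ln\eta_k=-\frac12k\ln k+O(k)$, the choice $k=\lceil\ln L\rceil$ gives $\eta_k\le C/L$. Equations~(\ref{var}) and (\ref{lip}) now bound the root-mean-square error of $\hat\theta$ by $C(\ln L)^{10}/L$. The same holds for $B,T,D$, which are Lipschitz functions on $\Theta$.

{\it Lower bound in Theorem~\ref{rate}.} In the clean model, vary one coordinate $t$ of $\theta$ over an interval of fixed length $\ell\le1/8$ within $\Theta$. The weight depends on $t$ through a factor $e^{t\mathcal S}$ with $|\mathcal S|\le2N$. Divide the interval into $L$ equal steps. The mean of $\mathcal S$ is nondecreasing in $t$, so over some step it grows by at most $4N/L$.

The symmetrized relative entropy between the two ends of that step equals the step length times this growth. It is thus at most $4\ell\le1/2$. By Pinsker's inequality, the two laws are within $1/2$ in total variation. At one of the two ends, any estimate therefore errs by at least half the gap with probability at least $1/4$. Taking $t=j$, $d$ or $b$ gives a gap of at least $c/L$ in $T$, $D$ or $B$, respectively. $\square$

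{\it Proof of Theorem~\ref{main}.} Fix $f$ and put $\delta=\epsilon/5$. The densities $p_x$ are continuous in $\theta$, uniformly in $x$ and in the spins. A filter from Lemma~\ref{filter} therefore satisfies Eq.~(\ref{bias}) with $2\delta$ on a neighborhood of its parameter point. Cover $\Theta$ by finitely many such neighborhoods, with filters $F_i$, and choose a subordinate Lipschitz partition of unity $\psi_i$.

Apply Eq.~(\ref{tail}) to $G=\sum_i\psi_i(\theta)F_i-f$, with the true $\theta$. Its conditional mean is at most $2\delta$ in absolute value on every window of regular sites. At most $49qN$ windows contain another kind of site, and on these the mean is bounded by $\|G\|_\infty\le C_\epsilon$. So
\[
\Big|\sum_i\psi_i(\theta)[F_i]-[f]\Big|\le3\delta+C_\epsilon q,
\]
except with probability $2e^{-c_\epsilon N}$.

Next take $k$ large but independent of $L$. By Eqs.~(\ref{tail}), (\ref{lip}) and (\ref{eta}), $|\hat\theta-\theta|$ is below any prescribed positive number, except with probability $C_\epsilon e^{-c_\epsilon N}$. Choose that number so that $B,T,D$ are accurate to $\delta$, and so that replacing $\theta$ by $\hat\theta$ in the sum above changes it by at most $\delta$. Then
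\begin{equation}
\hat f=\sum_i\psi_i\big(\Psi(\hat{\bv M})\big)\,[F_i]
\end{equation}
is within $4\delta+C_\epsilon q$ of $[f]$. We do this for both $\chi$ and $m$.

All five estimates are now fixed continuous functions of finitely many lattice averages. Each average is that of a continuous function of a visible $7\times7$ window. For a continuous nonpolynomial activation, networks with one hidden layer are uniformly dense in the continuous functions on any compact subset of Euclidean space~\cite{leshno}. Apply this first to the outer function, on a compact neighborhood of the possible averages, to obtain the dense layer. Apply it next to the window functions to obtain the convolutional layer. The linear combinations that follow the convolution commute with pooling and are absorbed in the dense weights. The two approximations can be chosen to add at most $\delta$ to the error, for every image and every $L$. $\square$

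\end{document}
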